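\documentclass[11pt, reqno]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rema}[thm]{Remark}

\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\Km}{\mathrm{Km}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\tors}{\mathrm{tor}}

\begin{document}
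\title{Infinite torsion in Chow groups over cyclotomic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a smooth projective variety over a number field $k$, and let $k_\cyc$ be the
maximal cyclotomic extension of $k$. R\"ossler and Szamuely conjectured that Ribet's theorem
on torsion points extends to cycles: the Chow groups of $X$ over $k_\cyc$ should have finite
torsion subgroups. We disprove this conjecture. It fails for zero-cycles on an explicit abelian
surface over $\Qq$, on its Kummer K3 surface, and on products of two curves. A second
construction gives counterexamples with $H^2(X,\OO_X)=0$, which persist over all finite
extensions of $k$ and over torsion fields of abelian varieties. We also disprove the companion
conjecture of R\"ossler and Szamuely in positive characteristic.
\end{abstract}

\section{Introduction}
For a number field $k$ we write $k_\cyc$ for the field generated over $k$ by all roots of
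unity, so that $\Qq_\cyc=\Qq_\ab$. By a theorem of Ribet \cite{ribet}, an abelian variety over
$k$ has only finitely many torsion points over $k_\cyc$. R\"ossler and Szamuely proposed the
following generalization (cf.\ \cite[Conjecture 1.3]{rs}):

{\em If $X$ is a smooth proper geometrically connected variety over a number field $k$, then
the torsion subgroup of $\CH^i(X_{k_\cyc})$ is finite for every $i>0$.}

Our main result shows that this is false already for zero-cycles on abelian surfaces.

\begin{thm}\label{intro1} (cf.\ Theorem \ref{main})
For every odd prime $\ell$ there is a hyperelliptic curve $C/\Qq$ of genus $\ell-1$, with
Jacobian $J$, that has the following properties.
\begin{enumerate}
\item[(a)] The group $\CH_0((C\times C)_{\Qq_\ab})[\ell]$ is infinite.
\item[(b)] The group $\CH_0(J_{\Qq_\ab})[\ell]$ is infinite.
\item[(c)] For $\ell=3$ the curve $C\colon y^2=x^6+5x^3+25$ will do, and the Kummer K3 surface
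of $J$ also has infinite $3$-torsion in $\CH_0$ over $\Qq_\ab$.
\end{enumerate}
\end{thm}

\begin{rema}
All varieties in Theorem \ref{intro1} have torsion-free cohomology. The cycles we construct are
explicit, and each is defined over a quadratic field. They lie in the Albanese kernel, so by
Roitman's theorem they vanish over $\ol{\Qq}$.
\end{rema}

The strongest evidence for the conjecture known to us is the following result of R\"ossler and
Szamuely (cf.\ \cite[Theorem 1.4]{rs}), which adapts the methods of Colliot-Th\'el\`ene and
Raskind \cite{ctr} for number fields:

{\em If $H^2(X,\OO_X)=0$, then the torsion subgroup of $\CH^2(X_{k_\cyc})$ has finite exponent.
If moreover $H^3(X_{\ol{k}},\Zz_\ell)$ is torsion-free for all $\ell$, then it is finite.}

By Theorem \ref{intro1} the first hypothesis cannot be removed from this finiteness statement.
Our next theorem shows that the second cannot be removed either. It also shows that enlarging the
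ground field does not rescue the conjecture.

\begin{thm}\label{intro2} (cf.\ Theorem \ref{product} and Remark \ref{examples})
For every prime $\ell$ there are a number field $k_0$ and a smooth projective $k_0$-variety $X$
with $H^2(X,\OO_X)=0$ and with the following property. If $k/k_0$ is a finite extension, $B/k$
an abelian variety and $\Omega$ a field with $k_\cyc\subset\Omega\subset k_\ab(B_\tors)$, then
$\CH^2(X_\Omega)[\ell]$ is infinite. For $\ell=2$ one can take for $X$ the product of any
Enriques surface over $k_0$ with any elliptic curve defined over $\Qq$.
\end{thm}

Now let $k$ be the function field of a curve over a finite field $\Ff$ of characteristic $p$, and
let $X/k$ be smooth, proper and geometrically connected. Following \cite[Definition 1.6]{rs}, an
$\ell$-adic cohomology group of $X$ has {\em large variation} if, after a finite extension of
$\Ff$, there are a proper flat model of $X$ and two $\Ff$-rational points of the curve with smooth
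fibres whose Frobenius elements have coprime characteristic polynomials on that group. The second
conjecture of R\"ossler and Szamuely reads as follows (cf.\ \cite[Conjecture 1.8]{rs}):

{\em If $H^{2i-1}(X_{\ol{k}},\Qq_\ell(i))$ has large variation for $\ell\ne p$, then the
prime-to-$p$ torsion subgroup of $\CH^i(X_{k\ol{\Ff}})$ is finite.}

In this case even the exponent can be infinite.

\begin{thm}\label{intro3} (cf.\ Theorem \ref{charp} and Corollary \ref{charp2})
For every odd prime $p$ there are a field $k$ as above and a smooth projective $k$-variety $X$
such that, for every $\ell\neq p$, the group $H^3(X_{\ol{k}},\Qq_\ell(2))$ is non-zero and has
large variation, while $\CH^2(X_{k\ol{\Ff}})$ contains $(\Qq_\ell/\Zz_\ell)^2$.
\end{thm}

Infinite torsion in Chow groups was known over other kinds of fields. Schoen \cite{schoen}
obtained it over large algebraically closed fields from exterior products with torsion points, and
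Schreieder \cite{schreieder} from exterior products with the canonical class of an Enriques
surface. All our cycles come from exterior products of these two kinds. Examples over $p$-adic
fields are due to Rosenschon and Srinivas \cite{rosri} and to Asakura and Saito \cite{as}.
Zero-cycles over strictly henselian fields, which underlie Section \ref{sec:loc}, are studied by
Esnault and Wittenberg \cite{ew}. Our use of quadratic points goes back to Frey and Jarden
\cite{frj}. The cycles in Theorem \ref{intro3} are those attached to constant cycle curves on
Kummer surfaces, as considered by Huybrechts \cite{huy} and Huang \cite{huang}; the new point
there is their bearing on the conjecture.

Here is an outline of the proof of Theorem \ref{intro1}. We choose a prime $p\equiv -1\pmod\ell$
and a curve $C$ such that inertia at $p$ acts on the Tate module of $J$ through a group of order
$\ell$. The ramification indices of $p$ in cyclotomic fields are prime to $\ell$, so this action is
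still present over $\Qq_\ab$. In Section \ref{sec:loc} we deduce that a certain Galois symbol of
two rational $\ell$-torsion points of $J$ is non-zero over the $p$-adic completion of every
cyclotomic field. The reason is a dimension count: the symbols span a space of dimension $3$, and
the Tate classes of the reduction can cancel a subspace of dimension at most $2$. In Section
\ref{sec:cyc} we approximate one of the two torsion points $p$-adically by points over varying
quadratic fields. The resulting cycles are non-zero eigenvectors for distinct quadratic characters,
and so they are linearly independent. Theorems \ref{intro2} and \ref{intro3} are proved in Sections
\ref{sec:tor} and \ref{sec:fun}, independently of this argument. For the passage to torsion fields
in Theorem \ref{intro2} we need a finite generation theorem of Gajda and Petersen \cite{gp}.

\begin{center}{\bf Notation}\end{center}
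Varieties are geometrically integral. We write $\Gal(F)$ for the absolute Galois group of a field
$F$ and $F_\ab$ for its maximal abelian extension. If $B/F$ is an abelian variety, then
$F(B_\tors)$ is the field of definition of all torsion points of $B$. For an abelian group $M$ we
let $M[n]$ and $M/n$ be the kernel and the cokernel of multiplication by $n$. Galois cohomology is
continuous cohomology, and cohomology of varieties with finite or $\ell$-adic coefficients is
\'etale cohomology. We will often use that $\CH^i(X_\Omega)$, for an algebraic extension
$\Omega/F$, is the direct limit of the groups $\CH^i(X_{F'})$ over the finite subextensions $F'/F$.

\section{Concepts from the theory of zero-cycles}\label{sec:zero}
Let $p\ne\ell$ be primes, $F/\Qq_p$ a finite extension and $A/F$ an abelian variety. Put
$T=T_\ell(A)$ and $V=T\otimes\Qq_\ell$, and let $\delta\colon A(F)\to H^1(F,T)$ be the Kummer map.
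The following pairing is a symmetrized form of the Galois symbol of Somekawa \cite{som}; see
\cite{gaz} for its relation with zero-cycles on abelian varieties.

\begin{defi} For $P,Q\in A(F)$ we put
$$\langle P,Q\rangle_F=\delta(P)\cup\delta(Q)+\delta(Q)\cup\delta(P)\in H^2(F,T\otimes T).$$
\end{defi}

This pairing is bilinear, and it is compatible with restriction to finite extensions of $F$.

\begin{rema}\label{kummer}
The group $A(F)$ has an open pro-$p$ subgroup. This subgroup is $\ell$-divisible, so $\delta$
vanishes on it. Thus $\delta$ is locally constant. On $A(F)[\ell^\infty]=H^0(F,V/T)$ the map
$\delta$ is the connecting homomorphism of $0\to T\to V\to V/T\to 0$.
\end{rema}

\begin{lemm}\label{symbol}
There is a homomorphism $s\colon\CH_0(A)\to H^2(F,T\otimes T)$ such that $s\circ[-1]_*=s$ and
$s([P])=\delta(P)\cup\delta(P)$ for all $P\in A(F)$.
\end{lemm}

\begin{proof}
Let $\xi_n\in H^1(A,A[\ell^n])$ be the class of the torsor $[\ell^n]\colon A\to A$. Put
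$M_n=A[\ell^n]\otimes A[\ell^n]$ and $\eta_n=\xi_n\cup\xi_n\in H^2(A,M_n)$. Let $g=\dim(A)$. For
$z\in\CH_0(A)$ let $s_n(z)$ be the image of $\cl(z)\cup\eta_n$ under the trace map
$H^{2g+2}(A,M_n(g))\to H^2(F,M_n)$. For a closed point $x$ this is the corestriction of
$x^*\eta_n$ from $F(x)$ to $F$.

The maps $s_n$ are compatible as $n$ varies, and $H^2(F,T\otimes T)=\varprojlim H^2(F,M_n)$ because
the groups $H^1(F,M_n)$ are finite. Let $s$ be the limit of the $s_n$. The two properties follow
from $[-1]^*\xi_n=-\xi_n$ and from the fact that $P^*\xi_n$ is the Kummer class of $P$.
\end{proof}

\begin{coro}\label{curve}
Let $A$ be the Jacobian of a curve $C/F$ with a point $o\in C(F)$, and let $m\colon C\times C\to A$
be the morphism $(x,y)\mapsto[x+y-2o]$. If $D,D'$ are divisors of degree zero supported on $C(F)$,
then $s(m_*(D\times D'))=\langle[D],[D']\rangle_F$.
\end{coro}

\begin{proof}
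Write $D=\sum a_ix_i$ and $D'=\sum b_jy_j$. Put $u_i=\delta([x_i-o])$ and $w_j=\delta([y_j-o])$.
The left hand side is $\sum_{i,j}a_ib_j(u_i+w_j)\cup(u_i+w_j)$. The terms $u_i\cup u_i$ and
$w_j\cup w_j$ drop out, because $\sum a_i=\sum b_j=0$.
\end{proof}

Let now $A$ be an abelian surface over any field of characteristic different from $2$. Let
$b\colon\tilde A\to A$ be the blow-up of $A[2]$, and let $\iota$ be the involution of $\tilde A$
induced by $[-1]$. The quotient $\Km(A)=\tilde A/\iota$ is a K3 surface.

\begin{lemm}\label{km}
There is a homomorphism $\kappa\colon\CH_0(A)\to\CH_0(\Km(A))$, compatible with field extensions
and Galois actions, such that $\kappa(z)=0$ implies $z+[-1]_*z=0$.
\end{lemm}

\begin{proof}
The map $b_*$ is an isomorphism on $\CH_0$. The quotient map $\pi\colon\tilde A\to\Km(A)$ is finite
and flat, and $\pi^*\pi_*=1+\iota_*$. Take $\kappa=\pi_*\circ b_*^{-1}$.
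\end{proof}

\section{Symbols attached to abelian varieties with bad reduction}\label{sec:loc}
In this section $\ell$ is an odd prime, $p\ne\ell$ is a prime, and $F$ is a finite extension of
$\Qq_p(\mu_\ell)$. We denote by $q$ the order of its residue field and by $I\subset\Gal(F)$ the
inertia group. Frobenius elements are arithmetic.

\begin{prop}\label{local}
Let $A/F$ be an abelian variety of dimension $\ell-1$, and let $W$ be the group of $I$-invariants
in $A[\ell^\infty]$. Assume the following.
\begin{enumerate}
\item[(i)] The image of $I$ in $\mathrm{Aut}(T)$ is generated by an element $\sigma$ with
$1+\sigma+\dots+\sigma^{\ell-1}=0$.
\item[(ii)] Some Frobenius element $\varphi\in\Gal(F)$ does not act on $T$ as an element of
$\Zz_\ell[\sigma]$.
\item[(iii)] $W\subset A(F)$.
\end{enumerate}
Then the pairing $\langle\ ,\ \rangle_F$ is not identically zero on $W\times W$.
\end{prop}

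\begin{proof}
By (i) the ring $R=\Zz_\ell[\sigma]$ is isomorphic to $\Zz_\ell[\zeta_\ell]$. It is a discrete
valuation ring with uniformizer $\lambda=\sigma-1$, residue field $\Ff_\ell$ and fraction field
$R_\Qq=\Qq_\ell[\sigma]$. The $R$-module $T$ is free of rank $2$, and $W=\lambda^{-1}T/T$. The action
of $I$ is tame and $q\equiv1\pmod\ell$, so $\varphi$ commutes with $\sigma$.

Put $N=V\otimes_{\Qq_\ell}V$ and $M=T\otimes_{\Zz_\ell}T$. In the space of coinvariants $N_I$ we have
$\sigma x\otimes y=x\otimes\sigma^{-1}y$. We let $R$ act on $N_I$ through the first factor. If $T'$
denotes $T$ with $\sigma$ acting by $\sigma^{-1}$, then $M_I=T\otimes_RT'$. This is a free $R$-module
of rank $4$, so it maps isomorphically onto a lattice $\Lambda\subset N_I$. We have
\begin{equation}\label{eq:lattice}
(N/M)_I=N_I/\Lambda,\qquad \Lambda/\lambda\Lambda=(T/\lambda T)\otimes_{\Ff_\ell}(T/\lambda T).
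\end{equation}
Let $N_0$ be the $R_\Qq$-subspace of $N_I$ on which $\varphi$ acts as multiplication by $q$.

{\em Step 1: $N_0$ has dimension $2$ over $R_\Qq$.}
A polarization gives a non-degenerate pairing $e\colon V\times V\to\Qq_\ell$ with
$e(\sigma x,\sigma y)=e(x,y)$ and $e(\varphi x,\varphi y)=q\,e(x,y)$. Write
$e=\mathrm{Tr}_{R_\Qq/\Qq_\ell}\circ h$, where $h\colon V\times V\to R_\Qq$ is $R_\Qq$-linear in the
first variable. This determines $h$, so $h(x,\sigma y)=\sigma^{-1}h(x,y)$ and
$h(\varphi x,\varphi y)=q\,h(x,y)$. Therefore
$$x\otimes y\mapsto\bigl(v\mapsto h(v,y)x\bigr)$$
is an $R_\Qq$-linear isomorphism $N_I\to\End_{R_\Qq}(V)$, under which $\varphi$ acts by
$f\mapsto q\,\varphi f\varphi^{-1}$. It identifies $N_0$ with the centralizer of $\varphi$ in
$\End_{R_\Qq}(V)$. By (ii), $\varphi$ is a non-scalar $2\times2$ matrix, so its centralizer has
dimension $2$.

{\em Step 2: evaluation on inertia.}
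Fix $\tau\in I$ acting on $T$ as $\sigma$. Evaluating cocycles at $\tau$ gives compatible
homomorphisms
$$\ev\colon H^1(F,N)\to N_I,\qquad \ev\colon H^1(F,N/M)\to N_I/\Lambda.$$
The first one has image in $N_0$. Indeed, a class in $H^1(F,N)$ induces a continuous
$\Gal(F)$-equivariant homomorphism $I\to N_I$. This homomorphism factors through the maximal
pro-$\ell$ quotient $\Zz_\ell(1)$ of $I$, on which $\varphi$ acts as multiplication by $q$.

{\em Step 3: the symbol.}
Let $u,w\in T$, and let $P,Q\in W$ be the classes of $\lambda^{-1}u$ and $\lambda^{-1}w$. By (iii) we
may view $P$ and $Q$ as elements of $H^0(F,V/T)$. Since $(V/T)\otimes T=N/M$, we can form
$$c=P\cup\delta(Q)+Q\cup\delta(P)\in H^1(F,N/M).$$
By Remark \ref{kummer} the connecting homomorphism $H^1(F,N/M)\to H^2(F,M)$ sends $c$ to
$\langle P,Q\rangle_F$. The same remark shows that $\delta(P)$ is represented by the cocycle
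$\gamma\mapsto(\gamma-1)\lambda^{-1}u$, whose value at $\tau$ is $u$. The same holds for $Q$ and $w$.
Hence
$$\ev(c)=\lambda^{-1}(u\otimes w+w\otimes u)\bmod\Lambda.$$

Suppose that $\langle P,Q\rangle_F=0$. Then $c$ lifts to $H^1(F,N)$, and Step 2 gives
$\lambda^{-1}(u\otimes w+w\otimes u)\in N_0+\Lambda$. Consequently
$$u\otimes w+w\otimes u\in(N_0\cap\Lambda)+\lambda\Lambda .$$
By Step 1 the image of $N_0\cap\Lambda$ in $\Lambda/\lambda\Lambda$ has dimension at most $2$. On the
other hand, by \eqref{eq:lattice} and because $\ell$ is odd, the tensors $u\otimes w+w\otimes u$
span a subspace of dimension $3$. So the symbol cannot vanish for all $u$ and $w$.
\end{proof}

We now construct Jacobians over $\Qq$ to which the proposition applies. From here on we assume that
$p$ is odd and $p\equiv-1\pmod\ell$. Such primes exist by Dirichlet's theorem.

\begin{lemm}\label{hasse}
There is an integer $a$ with $a^2\not\equiv4\pmod p$ such that the Jacobian $J_0$ of the curve
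$$C_0\colon y^2=x^{2\ell}+ax^\ell+1$$
over $\Ff_p$ has positive $p$-rank. For $\ell=3$ and $p=5$ one can take $a=1$.
\end{lemm}

\begin{proof}
If $a^2\not\equiv4$, then the right hand side is separable and $C_0$ has genus $\ell-1$. Write
$(x^{2\ell}+ax^\ell+1)^{(p-1)/2}=\sum c_nx^n$. The $p$-rank is zero if and only if the Cartier--Manin
matrix $H=(c_{ip-j})_{1\le i,j\le\ell-1}$ is nilpotent (cf.\ \cite{ah}).

We have $c_n=0$ unless $\ell\mid n$. As $p\equiv-1\pmod\ell$, the only entries of $H$ that can be
non-zero are those with $j=\ell-i$. Call them $b_i$. Thus $b_i$ is the coefficient of $u^{n_i}$ in
$(u^2+au+1)^{(p-1)/2}$, where $n_i=i(p+1)/\ell-1$. This polynomial is palindromic of degree $p-1$,
and $n_i+n_{\ell-i}=p-1$. Hence $b_i=b_{\ell-i}$, and $H^2$ is diagonal with entries $b_i^2$.

It therefore suffices to achieve $b_1\neq0$. Now $b_1$ is a polynomial in $a$ of degree
$n_1\le(p-2)/3$, with leading coefficient $\binom{(p-1)/2}{n_1}\not\equiv0\pmod p$. Since $p\ge5$, we
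have $n_1+2<p$, so some $a\neq\pm2$ in $\Ff_p$ is not a root. For $\ell=3$ and $p=5$ we have $b_1=2a$.
\end{proof}

Fix such an integer $a$. Let $C/\Qq$ be the smooth projective curve
\begin{equation}\label{eq:curve}
y^2=f(x),\qquad f(x)=x^{2\ell}+apx^\ell+p^2,
\end{equation}
and let $J$ be its Jacobian. The curve has genus $\ell-1$. It has the rational points
$0_\pm=(0,\pm p)$ and two rational points $\infty_\pm$ at infinity, at which $y/x^\ell=\pm1$. We put
$$P_0=[0_+-0_-],\qquad P_\infty=[\infty_+-\infty_-]\qquad\mbox{in }J(\Qq).$$
For a primitive $\ell$-th root of unity $\zeta$ let $\omega$ be the automorphism
$(x,y)\mapsto(\zeta x,y)$ of $C_{\ol{\Qq}}$. The quotient by $\omega$ is the conic
$y^2=u^2+apu+p^2$. Hence $1+\omega+\dots+\omega^{\ell-1}=0$ on $J$.

\begin{lemm}\label{basis}
The group of $\omega$-invariants in $J[\ell^\infty]$ is an $\Ff_\ell$-vector space with basis
$P_0,P_\infty$.
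\end{lemm}

\begin{proof}
The module $T_\ell(J)$ is free of rank $2$ over $\Zz_\ell[\omega]\cong\Zz_\ell[\zeta]$, so the
invariants form an $\Ff_\ell$-vector space of dimension $2$. The four points $0_\pm,\infty_\pm$ are
fixed by $\omega$. Thus $P_0$ and $P_\infty$ are $\omega$-invariant, and hence killed by $\ell$.

Suppose that $i(0_+-0_-)+j(\infty_+-\infty_-)$ is the divisor of a function $g$. Then $g$ is an
eigenvector of $\omega$, so $g=x^ng_1$ for an integer $n$ and an $\omega$-invariant function $g_1$.
The order of $g_1$ at a fixed point of $\omega$ is divisible by $\ell$, and
$\mathrm{div}(x)=0_++0_--\infty_+-\infty_-$. So $i\equiv n\equiv-i$ and $j\equiv-n\equiv-j$ modulo
$\ell$. As $\ell$ is odd, it divides $i$ and $j$.
\end{proof}

\begin{coro}\label{nonzero}
If the ramification index of $F/\Qq_p$ is prime to $\ell$, then $\langle P,P'\rangle_F\ne0$ for some
$P,P'\in\{P_0,P_\infty\}$.
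\end{coro}

\begin{proof}
We verify the hypotheses of Proposition \ref{local} for $J_F$. Let $\varpi^\ell=p$. By our assumption
$F(\varpi)/F$ is totally ramified of degree $\ell$. The map $(x,y)\mapsto(x/\varpi,y/p)$ is an
isomorphism over $F(\varpi)$ from $C$ to the curve $y^2=x^{2\ell}+ax^\ell+1$, which has good reduction
$C_0$. So $J$ is the twist of an abelian variety with good reduction by the Kummer character of
$\varpi$, acting through $\langle\omega\rangle$. It follows that the image of $I$ in
$\mathrm{Aut}(T)$ is $\langle\omega\rangle$. This gives (i) with $\sigma=\omega$, and Lemma
\ref{basis} gives (iii).

For (ii) choose a Frobenius element $\varphi$ that fixes $\varpi$. Under the specialization
isomorphism $T\cong T_\ell(J_0)$ it acts as the Frobenius endomorphism $\pi$ of $J_0$ over $\Ff_q$.
Suppose that $\pi\in\Zz_\ell[\omega]$. The involution $(x,y)\mapsto(1/x,y/x^\ell)$ of $C_0$ commutes
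with $\pi$ and conjugates $\omega$ into $\omega^{-1}$. Hence $\pi$ is fixed by the automorphism
$\omega\mapsto\omega^{-1}$ of $\Zz_\ell[\omega]$. This automorphism is also the adjoint involution of
the Weil pairing, and the adjoint of $\pi$ is $q\pi^{-1}$. Thus $\pi^2=q$. Since $\pi$ is injective on
$J_0(\ol{\Ff}_p)$, this group has no point of order $p$, contrary to Lemma \ref{hasse}.

The assertion now follows from Proposition \ref{local}, Lemma \ref{basis} and bilinearity.
\end{proof}

\section{Application to cyclotomic fields}\label{sec:cyc}
We keep the primes $\ell$ and $p$, the curve \eqref{eq:curve} and its Jacobian $J$.

\begin{thm}\label{main}
Let $k$ be a number field with a prime above $p$ whose ramification index is prime to $\ell$, and put
$K=k_\cyc$. Then $\CH_0((C\times C)_K)[\ell]$ and $\CH_0(J_K)[\ell]$ are infinite. If $\ell=3$, then
$\CH_0(\Km(J)_K)[3]$ is infinite as well.
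\end{thm}

\begin{proof}
Fix an embedding $K\to\ol{\Qq}_p$ that induces the given prime of $k$. For each multiple $n$ of $\ell$
let $F_n$ be the completion of $k(\mu_n)$. The ramification index of $\Qq_p(\mu_n)/\Qq_p$ divides
$(p-1)p^r$ for some $r$, and $p\equiv-1\pmod\ell$. Hence the ramification index of $F_n/\Qq_p$ is
prime to $\ell$.

There are $P,P'\in\{P_0,P_\infty\}$ such that
\begin{equation}\label{eq:all}
\langle P,P'\rangle_{F_n}\neq0\qquad\mbox{for all }n.
\end{equation}
Otherwise each of the four symbols would vanish over some $F_n$. They would then all vanish over a
common $F_n$, contradicting Corollary \ref{nonzero}. Let $D$ be the divisor $0_+-0_-$ or
$\infty_+-\infty_-$ that represents $P$.

For $t$ with $f(t)\ne0$ consider the divisor
$$D_t=\bigl(t,\sqrt{f(t)}\bigr)-\bigl(t,-\sqrt{f(t)}\bigr),$$
which is determined by $t$ up to sign. The map $x\colon C\to\Pp^1$ is \'etale at the rational points
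$0_\pm$ and $\infty_\pm$. So if $t\in\Qq_p$ is close to $0$ (resp.\ to $\infty$), then $f(t)$ is a
square in $\Qq_p$ and $[D_t]$ is close to $\pm P_0$ (resp.\ to $\pm P_\infty$) in $J(\Qq_p)$. By Remark
\ref{kummer} there is thus a non-empty open set $U\subset\Qq_p$ such that $f(t)\in\Qq_p^{\times2}$ and
$\delta([D_t])=\pm\delta(P')$ for all $t\in U$.

Let $t\in U\cap\Qq$. Every quadratic field is contained in $K$, so we can form
$$z_t=D\times D_t\in\CH_0((C\times C)_K),\qquad z'_t=m_*z_t\in\CH_0(J_K),$$
where $m$ is the morphism of Corollary \ref{curve} for $o=\infty_+$. Both cycles are killed by
$\ell$, because $\ell D$ is principal.

We claim that $z'_t+[-1]_*z'_t\ne0$. If not, this cycle vanishes over some $k(\mu_n)$ containing
$\sqrt{f(t)}$, and hence over $F_n$. Lemma \ref{symbol} and Corollary \ref{curve} then give
$$0=2\langle P,[D_t]\rangle_{F_n}=\pm2\langle P,P'\rangle_{F_n}.$$
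The last symbol is killed by the odd prime $\ell$, so this contradicts \eqref{eq:all}. The claim
shows that $z_t$ and $z'_t$ are non-zero. If $\ell=3$, then $\kappa(z'_t)\ne0$ as well, by Lemma
\ref{km}.

Let $\chi_t\colon\Gal(K/k)\to\{\pm1\}$ be the character of $\sqrt{f(t)}$. The divisor $D$ is rational,
and $\gamma D_t=\chi_t(\gamma)D_t$ for $\gamma\in\Gal(K/k)$. So $\Gal(K/k)$ acts on each of our cycles
through $\chi_t$. As $\ell$ is odd, non-zero eigenvectors for distinct characters $\chi_t$ are
linearly independent over $\Ff_\ell$.

It remains to show that infinitely many characters $\chi_t$ occur. The polynomial $f$ is separable,
so it has a simple root modulo infinitely many odd primes $r\neq p$. For each such $r$ there is an
integer $t_0$ with $v_r(f(t_0))=1$. By weak approximation there is $t\in U\cap\Qq$ with
$v_r(f(t))=1$. If $r$ is unramified in $k$, then $\chi_t$ is ramified above $r$. A single character is
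ramified at only finitely many primes, so the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro1}]
Apply Theorem \ref{main} with $k=\Qq$. For part (c) take $p=5$ and $a=1$.
\end{proof}

\section{Cycles over torsion fields}\label{sec:tor}
In this section $\ell$ is any prime. We need the following theorem. It is not required for the case
$B=0$ of the results below, which already covers $\Omega=k_\cyc$.

\begin{thm}\label{gpthm} (Gajda and Petersen, cf.\ \cite[Theorem 4.2(d), Remark 4.3]{gp})
If $B$ is an abelian variety over a number field $k$, then there is a finite extension $k'/k$ such
that $\Gal(k'_\ab(B_\tors)/k'_\ab)$ is topologically finitely generated.
\end{thm}

\begin{lemm}\label{modl}
Let $E/\Qq$ be an elliptic curve, $B$ an abelian variety over a number field $k$, and $\Omega$ a field
with $k_\cyc\subset\Omega\subset k_\ab(B_\tors)$. Then $E(\Omega)/\ell$ is infinite.
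\end{lemm}

\begin{proof}
Put $n=2\ell$ and apply Theorem \ref{gpthm} over the field $k(E[n])$. We obtain a finite extension
$k'/k$ with $E[n]\subset E(k')$ such that $\Omega'=k'_\ab(B_\tors)$ has a topologically finitely
generated Galois group over $k'_\ab$. Note that $\Omega\subset\Omega'$.

Write $E$ as $y^2=h(x)$ with $h\in\Qq[x]$. Over $k'$ the morphism $x\circ[n]\colon E\to\Pp^1$ is a
geometrically irreducible Galois cover with group $G=E[n]\rtimes\{\pm1\}$. Every Hilbert subset of a
number field contains rational numbers (cf.\ \cite[Corollary 12.2.3]{fj}). We can therefore choose
$t_1,t_2,\ldots\in\Qq$ outside the branch locus such that the fibre over $t_i$ is irreducible over the
compositum of $k'$ and the splitting fields of the earlier fibres. The first $r$ fibres then define a
surjection $\Gal(k')\to G^r$, for every $r$. The commutator subgroup of $G$ is $2E[n]=E[\ell]$, so
$\Gal(k'_\ab)$ maps onto $E[\ell]^r$.

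The point $Q_i=(t_i,\sqrt{h(t_i)})$ lies in $E(\Qq_\ab)$, and hence in both $E(\Omega)$ and
$E(k'_\ab)$. Its Kummer class in
$$H^1(k'_\ab,E[n])=\Hom(\Gal(k'_\ab),E[n])$$
is, up to sign, the $i$-th component of the above map. These classes are therefore killed by $\ell$
and linearly independent over $\Ff_\ell$. The kernel of restriction to $\Gal(\Omega')$ is
$\Hom(\Gal(\Omega'/k'_\ab),E[n])$, which is finite by the choice of $k'$. So the restricted classes
span an infinite $\Ff_\ell$-vector space, and this space lies in the image of $E(\Omega)/n$.

It follows that the $\ell$-primary part of $E(\Omega)/2\ell$ is infinite. For odd $\ell$ this is the
assertion. For $\ell=2$ it suffices to note that $E(\Omega)/4$ would be finite if $E(\Omega)/2$ were.
\end{proof}

\begin{thm}\label{product}
Let $E$, $k$, $B$ and $\Omega$ be as in Lemma \ref{modl}. Let $S$ be a smooth projective $k$-variety
with a class $L\in\Pic(S)[\ell]$ whose image in $\NS(S_{\ol{k}})$ is not divisible by $\ell$. Then the
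homomorphism
$$E(\Omega)/\ell\to\CH^2((E\times S)_\Omega)[\ell],\qquad Q\mapsto([Q]-[0])\times L,$$
has finite kernel. In particular $\CH^2((E\times S)_\Omega)[\ell]$ is infinite.
\end{thm}

\begin{proof}
The map is well defined because $\ell L=0$. Let $d=\dim(S)$. By the Kummer sequence, $c_1(L)$ is
non-zero in $H^2(S_{\ol{k}},\mu_\ell)$. Poincar\'e duality gives a class
$\beta\in H^{2d-2}(S_{\ol{k}},\mu_\ell^{\otimes(d-1)})$ such that $c_1(L)\cup\beta$ has trace $1$. The
class $\beta$ comes from a class on $S_{\Omega_1}$ for some finite Galois extension $\Omega_1/\Omega$.
We denote that class by $\beta$ too.

For $D\in\Pic(E_{\Omega_1})$ the projection formula gives
$$\pr_{E*}\bigl(\cl(D\times L)\cup\pr_S^*\beta\bigr)=c_1(D)\qquad\mbox{in }H^2(E_{\Omega_1},\mu_\ell).$$
The group $\Pic(E_{\Omega_1})/\ell$ injects into $H^2(E_{\Omega_1},\mu_\ell)$. So if
$([Q]-[0])\times L=0$, then $Q\in\ell E(\Omega_1)$. The kernel of $E(\Omega)/\ell\to E(\Omega_1)/\ell$
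embeds into the finite group $H^1(\Gal(\Omega_1/\Omega),E(\Omega_1)[\ell])$. This proves the first
assertion, and the second follows from Lemma \ref{modl}.
\end{proof}

\begin{rema}\label{examples}
Suppose that $H^1(S,\OO_S)=H^2(S,\OO_S)=0$ and that the torsion subgroup of $\Pic(S_{\ol{k}})$ has
order $\ell$ and is generated by $L\in\Pic(S)$. Then $L$ satisfies the hypothesis of Theorem
\ref{product}, and $H^2(E\times S,\OO)=0$ by the K\"unneth formula. For $\ell=2$ this applies to every
Enriques surface and its canonical class. For any $\ell$, there is a smooth complete intersection
threefold over $\ol{\Qq}$ with a free action of $\Zz/\ell$ (cf.\ \cite[Proposition 15]{serre}). The
quotient has fundamental group $\Zz/\ell$, and its structure sheaf has vanishing $H^1$ and $H^2$. It
thus gives such a pair $(S,L)$ over some number field.
\end{rema}

\begin{proof}[Proof of Theorem \ref{intro2}]
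Take $S/k_0$ as in Remark \ref{examples}, put $X=E\times S$, and apply Theorem \ref{product} to $S_k$.
\end{proof}

\section{Cycles over function fields}\label{sec:fun}
Let $\Ff$ be a finite field of odd characteristic $p$. Let $E_1,E_2$ be elliptic curves over $\Ff$
that are not isogenous over $\ol{\Ff}$. Put $A=E_1\times E_2$, $k=\Ff(E_2)$ and $K=k\ol{\Ff}$.

\begin{thm}\label{charp}
There is a homomorphism $E_1(\ol{\Ff})\to\CH^2(\Km(A)_K)$ whose kernel is contained in $E_1[4]$. In
particular $\CH^2(\Km(A)_K)$ contains $(\Qq_\ell/\Zz_\ell)^2$ for every $\ell\ne p$.
\end{thm}

\begin{proof}
Let $Q\in E_2(K)$ be the generic point. The formula $z(P)=([P]-[0])\times([Q]-[0])$ defines a
homomorphism $z\colon E_1(\ol{\Ff})\to\CH^2(A_K)$. We first show that its kernel lies in $E_1[2]$.

Let $Y=E_1\times E_2\times E_2$ over $\ol{\Ff}$, and regard $A_K$ as the generic fibre of the last
projection. By the localization sequence, the kernel of $\CH^2(Y)\to\CH^2(A_K)$ is generated by the
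cycles $D\times\{c\}$ with $D\in\Pic(A_{\ol{\Ff}})$ and $c\in E_2(\ol{\Ff})$. On $E_2\times E_2$
consider the divisor $\gamma=\Delta-E_2\times\{0\}-\{0\}\times E_2$, where $\Delta$ is the diagonal. It
has intersection numbers $\gamma\cdot\gamma=-2$ and $\gamma\cdot(E_2\times\{c\})=0$. Define
$$\Phi\colon\CH^2(Y)\to\Pic(E_{1,\ol{\Ff}}),\qquad \Phi(w)=\pr_{1*}(w\cdot\pr_{23}^*\gamma).$$

The curves $E_1$ and $E_2$ are not isogenous, so every $D$ has the form $D_1\times E_2+E_1\times D_2$.
We have $\Phi(D_1\times E_2\times\{c\})=0$, because $\gamma\cdot(E_2\times\{c\})=0$. We also have
$\Phi(E_1\times D_2\times\{c\})=0$, because $(D_2\times\{c\})\cdot\gamma$ has codimension $3$ on a
surface. Hence $\Phi$ factors through $\CH^2(A_K)$. The cycle $([P]-[0])\times\gamma$ restricts to
$z(P)$, so $\Phi(z(P))=-2([P]-[0])$. Thus $z(P)=0$ implies $2P=0$.

The automorphism $[-1]$ changes the sign of both factors of $z(P)$, so it fixes $z(P)$. If
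$\kappa(z(P))=0$, then $z(2P)=2z(P)=0$ by Lemma \ref{km}, and so $4P=0$. Hence $\kappa\circ z$ is the
required homomorphism. The last assertion holds because a quotient of $(\Qq_\ell/\Zz_\ell)^2$ by a
finite subgroup is isomorphic to $(\Qq_\ell/\Zz_\ell)^2$.
\end{proof}

The third cohomology of a K3 surface vanishes, so it has large variation for a trivial reason, and
Theorem \ref{charp} already contradicts \cite[Conjecture 1.8]{rs}. We now remove this degeneracy. Let
$\Gamma\subset\Pp^2_k$ be an elliptic curve with non-constant $j$-invariant. Let $x\in\Km(A)(\Ff)$ be a
point on the exceptional curve over the origin. Let $X$ be the blow-up of $\Km(A)_k\times\Pp^2_k$ along
$\{x\}\times\Gamma$.

\begin{coro}\label{charp2}
For every $\ell\neq p$ the group $H^3(X_{\ol{k}},\Qq_\ell(2))$ is non-zero and has large variation, and
$\CH^2(X_K)$ contains $(\Qq_\ell/\Zz_\ell)^2$.
\end{coro}

\begin{proof}
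Pull-back embeds $\CH^2(\Km(A)_K)$ into $\CH^2(X_K)$, by the projective bundle and blow-up formulas.
So the second assertion follows from Theorem \ref{charp}.

The variety $\Km(A)\times\Pp^2$ has no cohomology in odd degrees. Hence
$$H^3(X_{\ol{k}},\Qq_\ell(2))\cong H^1(\Gamma_{\ol{k}},\Qq_\ell(1)).$$
Spread out the blow-up to a smooth projective family over a dense open subset of $E_2$, and extend it
to a proper flat model by taking a closure. The $j$-invariants of the fibres of $\Gamma$ over this open
subset take all but finitely many values in $\ol{\Ff}$. There are infinitely many isogeny classes of
elliptic curves over $\ol{\Ff}$, so two of these fibres are not isogenous over $\ol{\Ff}$. Enlarge
$\Ff$ so that both lie over rational points. If their Frobenius polynomials had a common root, they
would be equal, and the fibres would be isogenous by Tate's theorem. So these polynomials are coprime.
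\end{proof}

\begin{proof}[Proof of Theorem \ref{intro3}]
Curves $E_1,E_2$ as above exist over a suitable finite field of characteristic $p$. Apply Corollary
\ref{charp2}.
\end{proof}

\begin{rema}
Over number fields the infinite groups that we construct have exponent $\ell$. We do not know whether
the torsion subgroup of $\CH^i(X_{k_\cyc})$ always has finite exponent, as it does for $i=2$ when
$H^2(X,\OO_X)=0$. Theorem \ref{intro3} shows that the corresponding weakening of the conjecture in
positive characteristic is false. Our results do not affect the expected finite generation of Chow
groups over a fixed number field, since our cycles are defined over infinitely many different quadratic
extensions.
\end{rema}

\end{document}
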